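\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Ch}{\mathcal S}

\begin{document}

\title[The Chabauty space of a computably locally compact group]{A short proof of the Melnikov--Nies theorem on effective Chabauty spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melnikov and Nies proved that the Chabauty space $\Ch(G)$ of a computably locally compact group $G$ is a $\Pi^0_1$ subset of the computably compact hyperspace $\K(G^*)$, where $G^*$ is the 1-point compactification of $G$. They also showed that $\Ch(G)$ can fail to be computably closed, and can even be uncountable with just two computable points. We give a short, self-contained proof of these results. The metric on $G^*$ is written down directly from a cover by balls, with no exhaustion by nested compact sets. The counterexample is defined by a single scheme of relations, with no priority argument.
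\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic task of computable topology is to determine which classical constructions can be carried out by an algorithm. For Polish groups, this line of work begins with \cite{MM,Mel}. The construction considered here assigns to a locally compact Polish group $G$ its Chabauty space $\Ch(G)$, a compact space whose points are the closed subgroups of $G$. Its effective content was determined by Melnikov and Nies \cite{MN}, and our purpose is to simplify the proof of their main theorem. We state the theorem first and then compare the two proofs. Definitions are collected in Section~\ref{s:prelim}.

\subsection{The theorem}
Write $G^*=G\cup\{\infty\}$ for the 1-point compactification of $G$, and $\K(G^*)$ for its hyperspace of closed sets. We regard $\Ch(G)$ as a subset of $\K(G^*)$ by identifying $H$ with $H^*=H\cup\{\infty\}$.

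\begin{theorem}[{\cite[Theorem 1.1]{MN}}]\label{thm:main}
Let $G$ be a computably locally compact group.
\begin{enumerate}
\item The space $\K(G^*)$ is computably compact and $\Ch(G)$ is a $\Pi^0_1$ subset of it, uniformly in $G$.
\item $\Ch(G)$ need not be computably closed in $\K(G^*)$.
\end{enumerate}
\end{theorem}

\noindent We prove (2) in the sharp form obtained in \cite{MN}. The witness is a computable presentation $G$ of the free abelian group of rank $\omega$ for which $\{0\}$ and $G$ are the only computable points of the uncountable space $\Ch(G)$.

\subsection{The compactification}
Most of the work behind (1) in \cite{MN} goes into presenting $G^*$. Covers with decidable intersections are used to obtain computably compact closed balls \cite[Proposition 2.11]{MN}. These are assembled into an exhaustion in which each compact set contains a neighbourhood, of computable width, of the preceding one \cite[Lemma 3.2]{MN}. The exhaustion determines the distance $h(x)$ from $x$ to $\infty$, and a formula of Mandelkern \cite{Man} then gives the metric. A different approach to the hyperspace, through an effective metrization theorem, is due to Pauly \cite{Pau}.

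We keep Mandelkern's formula, but observe that it does not need the preparatory steps. If balls $B(a_i,r_i)$ cover the space and each comes with a compact superset, then
\[
h(x)=\sup_i\,\min\{2^{-i},\ r_i-\rho(x,a_i)\}
\]
will do, where $\rho$ is the given metric. It is irrelevant how the balls meet one another. The argument also treats compact and non-compact spaces alike, which confirms a uniformity suggested in \cite{MN} after Theorem~3.4.

\subsection{The counterexample}
The group in \cite[Theorem 5.5]{MN} is built by a finite injury argument that monitors each potential computable subgroup. Our construction never looks at these subgroups. We fix a partial computable $\{0,1\}$-valued function $\psi$ with no total computable extension. For all elements $x\ne0$ and $y$, and each $n$, we reserve a generator $b$ and arrange that
\[
b\in\psi(n)\,y+\mathbb Zx\qquad\text{if $\psi(n)$ is defined.}
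\]
Any subgroup that contains $x$ and omits $y$ then computes an extension of $\psi$.

This coding is adapted from the work of Downey, Hirschfeldt, Kach, Lempp, Mileti and Montalb\'an \cite{DHK} on subspaces of computable vector spaces. As in \cite{DHK} and \cite{MN}, equality is kept decidable by a suitable choice of coefficient in each new relation; \cite{MN} traces this device to Mal'cev \cite{Mal}.

The closing Remark~\ref{rem:more} is not part of the proof. It gives a still shorter argument for (2) without the sharp form, and answers a question from \cite{MN}.

\section{Background on computable spaces and groups}\label{s:prelim}

Our definitions are those of \cite{MN}. The equivalences recalled in the next subsection are standard and uniform; see \cite{BP,IK,DM}.

\subsection{Points and sets}
A \emph{computable Polish space} is a complete metric space with a dense sequence of \emph{special points} whose distances are uniformly computable. A \emph{basic ball} is an open ball with special centre and rational radius. A \emph{name} of $x$ is a sequence of special points whose $n$th term is at distance $<2^{-n}$ from $x$. A point is \emph{computable} if it has a computable name, and a map is \emph{computable} if an algorithm turns names of arguments into names of values.

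A set $U$ is \emph{c.e.\ open} if it is the union of a c.e.\ family of basic balls. Equivalently, $U$ is semi-decidable: some algorithm, given any name of any point $x$, halts exactly when $x\in U$. Complements of such sets are called $\Pi^0_1$. A $\Pi^0_1$ set is \emph{computably closed} if it has a dense sequence of uniformly computable points.

A finite set is an \emph{$\epsilon$-net} if the open $\epsilon$-balls around its points cover the space. A compact computable Polish space is \emph{computably compact} if from $n$ one can compute a $2^{-n}$-net of special points. Equivalently, one can effectively find a finite subcover of any enumerated open cover.

\subsection{Local compactness}
A \emph{compact name} of a compact set $K$ is an index of an algorithm that, on input $n$, gives a finite cover of $K$ by basic $2^{-n}$-balls meeting $K$.

\begin{definition}\label{def:lc}
A computable Polish space is \emph{computably locally compact} if some algorithm, reading any enumeration of the basic balls that contain a point $x$, returns a basic ball $B$ and a compact name of a set $K$ with $x\in B\subseteq K$. A \emph{computably locally compact group} is such a space with computable group operations.
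\end{definition}

A countable group with computable domain and operations is computably locally compact under the $\{0,1\}$-valued metric: take $B=K=\{x\}$. In this case the computably closed subgroups are just the subgroups that are computable sets.

\subsection{The hyperspace}
For a compact computable Polish space $(X,d)$, let $\K(X)$ be the compact space of non-empty closed subsets of $X$ under the Hausdorff metric $d_H$. Its special points are the non-empty finite sets of special points of $X$. (Adding $\emptyset$ as an isolated point would affect nothing below.)

\begin{fact}[Folklore]\label{fact:hyper}
If $X$ is computably compact then so is $\K(X)$, uniformly.
\end{fact}

\begin{proof}
Let $A$ be an $\epsilon$-net in $X$. Each $K\in\K(X)$ is at distance $<\epsilon$ from $\{a\in A: d(a,K)<\epsilon\}$. So the non-empty subsets of $A$ form an $\epsilon$-net in $\K(X)$.
\end{proof}

\section{Computing the 1-point compactification}

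When $M$ is compact, $M^*$ means $M$ with an isolated point $\infty$ added.

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{MN}}]\label{thm:star}
From a computably locally compact space $(M,\rho)$ one can uniformly obtain a computably compact presentation $(M^*,d)$ in which $\infty$ is special, and such that $\rho$-names and $d$-names of points of $M$ can be computed from each other.
\end{theorem}

\noindent The later sections use only the statement of this theorem. They therefore apply to every presentation of $M^*$ with these properties, including the one in \cite{MN}.

\begin{proof}
\emph{The cover.} We begin as in \cite[Proposition 8]{Pau} and \cite[Lemma 3.2]{MN}. Enumerate the finite sequences of basic balls that have a special point in common. Run the algorithm of Definition~\ref{def:lc} on each of them, and record the output if it halts without reading further. Each sequence begins a valid input, so we obtain a computable list of basic balls $B_i=B(a_i,r_i)$ and compact names of sets $K_i\supseteq B_i$.

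The $B_i$ cover $M$. Indeed, on an input for a point $x$ the algorithm reads only finitely many balls. Their intersection is a neighbourhood of $x$, so it contains a special point, and the output is on our list.

\smallskip
\emph{The metric.} For $x\in M$ put
\[
h(x)=\sup_i\,\min\{2^{-i},\ r_i-\rho(x,a_i)\}.
\]
This function is positive because the $B_i$ cover $M$, and $1$-Lipschitz because each term is. It is computable, since the maximum of $0$ and the terms with $i\le n$ is within $2^{-n}$ of it. Outside $K_i$ the $i$th term is at most $0$, so
\begin{equation}\label{eq:small}
h(x)<2^{-n}\quad\text{whenever }x\notin K_0\cup\dots\cup K_n.
\end{equation}
Set $h(\infty)=\rho(\infty,\infty)=0$, and $\rho(x,\infty)=\rho(\infty,x)=+\infty$ for $x\in M$. Following \cite{Man}, define on $M\cup\{\infty\}$
\[
d(x,y)=\min\{\rho(x,y),\ h(x)+h(y)\}.
\]
Then $d$ is symmetric, vanishes exactly on the diagonal, and satisfies $d(x,\infty)=h(x)$ and $|h(x)-h(y)|\le d(x,y)$.

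We check that $d(x,y)+d(y,z)\ge d(x,z)$. If both summands agree with $\rho$, the sum is at least $\rho(x,z)$. Otherwise, by symmetry, assume $d(x,y)=h(x)+h(y)$. As $h(y)+d(y,z)\ge h(z)$, the sum is at least $h(x)+h(z)$. Thus $d$ is a metric. As special points we take $\infty$ and those of $M$. They are dense since $d\le\rho$, and their distances are uniformly computable.

\smallskip
\emph{Names.} Every $\rho$-name is a $d$-name, since $d\le\rho$. By the definition of $d$,
\begin{equation}\label{eq:local}
d(x,y)<h(x)\quad\Longrightarrow\quad y\in M\text{ and }\rho(x,y)=d(x,y).
\end{equation}
So $d$ and $\rho$ induce the same topology on $M$. Given a $d$-name $(y_n)$ of $x\in M$, search for $m$ with $2^{-m}<d(x,\infty)=h(x)$. By \eqref{eq:local}, $(y_{m+n})_{n\in\omega}$ is a $\rho$-name of $x$.

\smallskip
\emph{Compactness.} By \eqref{eq:small}, for every $n$,
\[
M\cup\{\infty\}=B_d(\infty,2^{-n})\cup K_0\cup\dots\cup K_n.
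\]
In any open cover, one member contains some $B_d(\infty,2^{-n})$, and finitely many cover $K_0\cup\dots\cup K_n$. So the space is compact, and hence is the 1-point compactification of $M$. To compute a $2^{-n}$-net, take $\infty$ together with the centres of the $2^{-n}$-covers given by the compact names of $K_0,\dots,K_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(1): $\Ch(G)$ is effectively closed}

Let $(G,\rho)$ be a computably locally compact group, and present $G^*$ as in Theorem~\ref{thm:star}. By Fact~\ref{fact:hyper}, $\K(G^*)$ is computably compact.

We recall why $H\mapsto H^*$ is a topological embedding (cf.\ \cite{Fell}). The topology of $\K(G^*)$ is generated by the conditions $K\cap V\neq\emptyset$ and $K\cap C=\emptyset$, for $V$ open and $C$ compact in $G^*$. On sets $K$ containing $\infty$, such a condition is constant if $\infty\in V$ or $\infty\in C$, respectively. The remaining conditions are those that define the Chabauty topology.

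\begin{lemma}\label{lem:read}
From a name of $K\in\K(G^*)$ one can uniformly
\begin{enumerate}
\item[(a)] semi-decide $x\notin K$, given a name of $x\in G^*$;
\item[(b)] list $\rho$-names of points forming a dense subset of $K\cap G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A_n)$ be the name. Since $|d(x,K)-d(x,A_n)|<2^{-n}$, we can semi-decide $d(x,K)>0$. This is (a).

For (b), note that $d_H(A_m,A_{m+1})<2^{-m+1}$. Starting from each $n$ and each $x_n\in A_n$, search successively for $x_{m+1}\in A_{m+1}$ with $d(x_m,x_{m+1})<2^{-m+1}$, for $m\ge n$. The limit $z$ lies in $K$ and $d(x_m,z)<2^{-m+2}$, so we have a name of $z$. These limits are dense in $K$, because every point of $K$ is within $2^{-n}$ of $A_n$. Keep those $z$ for which $d(z,\infty)>0$ is eventually seen, and convert their names to $\rho$-names. As $G$ is open in $G^*$, they are dense in $K\cap G$.
\end{proof}

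\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given a name of $K$, let $(z_i)$ be the list from (b), which may be empty. The set $K\cap G$ is closed in $G$ and the group operations are continuous. Hence $K\in\Ch(G)$ if and only if $K$ contains all of the points
\[
\infty,\qquad e,\qquad z_iz_j^{-1}\quad(\text{for all }i,j).
\]
We can list names of these points; for the identity, use $e=aa^{-1}$ with $a\in G$ special. By (a), we can semi-decide whether one of them lies outside $K$. So the complement of $\Ch(G)$ is c.e.\ open. Every step was uniform in $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(2): $\Ch(G)$ can fail to be computably closed}

\subsection{Computable points and computable subgroups}
We keep the notation of the previous section.

\begin{lemma}[{cf.\ \cite[Lemma 5.1]{MN}}]\label{lem:points}
A closed subgroup $H$ of $G$ is computably closed if and only if $H^*$ is a computable point of $\K(G^*)$. Both directions are uniform.
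\end{lemma}

\begin{proof}
If $H^*$ has a computable name, apply Lemma~\ref{lem:read} to it. Conversely, let $H$ be computably closed. By Theorem~\ref{thm:star}, $H^*$ has a uniformly computable dense sequence $(z_i)$, and $U=G\setminus H$ is semi-decidable in $G^*$. Given $n$, the balls $B_d(z_i,2^{-n})$ together with $U$ cover $G^*$. Find a finite subcover. The $z_i$ occurring in it form a set within $2^{-n}$ of $H^*$, so $H^*$ is computable.
\end{proof}

\subsection{A group with two computable subgroups}
Let $(\varphi_n)$ be the usual list of partial computable functions. Put $\psi(n)=1$ if $\varphi_n(n)$ halts with value $0$, and $\psi(n)=0$ if it halts with another value. No total extension of $\psi$ is computable.

\begin{theorem}[{cf.\ \cite[Theorem 5.5]{MN}}]\label{thm:simple}
The free abelian group of rank $\omega$ has a computable presentation $G$ in which every subgroup other than $\{0\}$ and $G$ computes a total $\{0,1\}$-valued extension of $\psi$.
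\end{theorem}

\begin{proof}
Let $F$ be the free abelian group on $b_0,b_1,\dots$, and let $w_0,w_1,\dots$ be an effective list of its elements. Membership in finitely generated subgroups of $F$ is uniformly decidable, by linear algebra over $\mathbb Z$. To the triples $(x,y,n)\in F\times F\times\omega$ effectively assign distinct generators $b(x,y,n)$, each of larger index than all generators occurring in $x$ or $y$. We shall factor out elements of the form
\[
r_t=b(x,y,n)-\psi(n)\,y-t\,x\qquad(t\in\omega),
\]
at most one for each triple. Replacing the generators $b(x,y,n)$ concerned by these elements is a unitriangular change of basis of $F$. Therefore \emph{any such quotient is free abelian on the remaining generators}.

\smallskip
\emph{Construction.} Enumerate without repetition the triples for which $\psi(n)$ is defined. Let $N_0=\{0\}$. Given $N_s$, consider the $s$th triple $(x,y,n)$. If $x\in N_s$, let $N_{s+1}=N_s$. Otherwise let $N_{s+1}=N_s+\mathbb Zr_t$, for the least $t$ such that
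\begin{equation}\label{eq:keep}
N_{s+1}\cap\{w_0,\dots,w_s\}=N_s\cap\{w_0,\dots,w_s\}.
\end{equation}
To see that $t$ exists, work in the free abelian group $F/N_s$. There $x\neq0$, so the $r_t$ are pairwise distinct. Condition \eqref{eq:keep} fails only if some non-zero $w_j$ with $j\le s$ is an integer multiple of $r_t$. But a non-zero element of a free abelian group is a multiple of only finitely many elements. So only finitely many $t$ are excluded.

\smallskip
\emph{Verification.} Put $N=\bigcup_sN_s$ and $G=F/N$. By \eqref{eq:keep}, $w_j\in N$ if and only if $w_j\in N_j$. So $N$ is computable, and $G$ is a computable group once each coset is represented by its first element. It is free abelian, and its rank is $\omega$ because no generator $b(0,y,n)$ is replaced.

Let $H\subseteq F$ be the preimage of a subgroup of $G$ other than $\{0\}$ and $G$. Fix $x\in H\setminus N$ and $y\in F\setminus H$. If $\psi(n)$ is defined then, since $x\notin N$, the triple $(x,y,n)$ contributed some $r_t$ to $N\subseteq H$. As $x\in H$, this gives
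\[
b(x,y,n)\equiv\psi(n)\,y\pmod H.
\]
Thus $\psi$ is extended by the total function whose value at $n$ is $0$ if $b(x,y,n)\in H$ and $1$ otherwise. This function is computable from the given subgroup.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}(2)}
Give the group $G$ of Theorem~\ref{thm:simple} the discrete metric. By Lemma~\ref{lem:points}, the computable points of $\Ch(G)$ are exactly $\{0\}^*$ and $G^*$. The subsets of a basis generate distinct subgroups, so $\Ch(G)$ is uncountable. Its computable points are therefore not dense, and it is not computably closed. \qed

\begin{remark}\label{rem:more}
Let $G$ be a computable discrete group such that $\Ch(G)$ is computably closed. By Lemma~\ref{lem:points}, $\Ch(G)$ has a dense sequence $(H_k)$ of uniformly computable subgroups. Containing $g_1,\dots,g_m$ and omitting $g$ is an open condition on subgroups, so $g\notin\langle g_1,\dots,g_m\rangle$ if and only if some $H_k$ satisfies it. Hence the relation $g\notin\langle g_1,\dots,g_m\rangle$ is c.e., and so decidable. (Rauzy \cite{Rau} relates the word problem to dense sequences of marked groups in the same way.) This yields two more witnesses for Theorem~\ref{thm:main}(2).

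(i) Let $D_n$ be the abelian group on generators $u_n,v_n$, with the relation $v_n=tu_n$ if $\varphi_n(n)$ halts in exactly $t$ steps, and no relation if it diverges. Then $ku_n=lv_n$ if and only if either $k=l=0$, or $l\ne0$ and $\varphi_n(n)$ halts in exactly $k/l$ steps. So $D=\bigoplus_nD_n$ is computable. But $v_n\in\langle u_n\rangle$ if and only if $\varphi_n(n)$ halts, so $\Ch(D)$ is not computably closed.

(ii) Mihailova \cite{Mih} proved that the direct product $P$ of two free groups of rank $2$ has a finitely generated subgroup with undecidable membership problem. The group $P$ is computable, and words in its finitely many generators can be evaluated in any computable presentation. So $\Ch(P)$ fails to be computably closed for \emph{every} computable presentation of $P$. Whether such a group exists was asked at the end of \cite[Section 5]{MN}.
\end{remark}

\end{document}
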